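\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ldz}{\frac{\zeta'}{\zeta}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dsum}{\sideset{}{'}\sum}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of Farmer's cubic mean value of $\zeta'/\zeta$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

On the Riemann Hypothesis (RH) we may list the nontrivial zeros of $\zeta(s)$, with multiplicity, as $\rho=\frac12+i\gamma$ with $\gamma$ real. There are $N(T)\sim\frac1{2\pi}T\log T$ ordinates in $(0,T)$, so at a distance $a\approx1/\log T$ from the critical line the mean values of $\zeta'/\zeta$ depend on how the zeros are spaced. Montgomery [M] conjectured that the zeros have the pair correlation of the Gaussian Unitary Ensemble. Goldston, Gonek and Montgomery [GGM] showed that this conjecture gives
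\[
\int_0^T\Bigl|\ldz(\tfrac12+a+it)\Bigr|^2dt\sim T\,\frac{1-T^{-2a}}{4a^2}.\tag{1.0}
\]
Work of Hejhal [H] and of Rudnick and Sarnak [RS] supports the same prediction for the higher correlations. Let GUE3 denote this prediction for pairs and triples. Farmer [F] found the cubic analogue of (1.0).

\begin{theorem}[Farmer]
Suppose that RH and GUE3 hold, and fix $0<A<B$. As $T\to\infty$, uniformly for $A\le a\log T\le B$,
\[
\int_{-T}^T\Bigl|\ldz(\tfrac12+a+it)\Bigr|^2\,\ldz(\tfrac12+a+it)\,dt\sim T\log T\,\frac{T^{-2a}}{2a^2}.
\]
\end{theorem}

Farmer reduces the theorem to the first three moments of a sum over zeros. He quotes the second moment from Goldston and Gonek. He splits the third into four correlation sums and evaluates them by computer algebra. This produces twenty-four terms, which cancel almost completely.

We keep his first step, the passage to the real part of $\zeta'/\zeta$, but evaluate neither the second moment nor any of the four sums. What the theorem needs is a third cumulant. We write this as an integral over three frequencies and put the frequencies in increasing order. The integrand then factors, and with $\lambda=a\log T$ the calculation comes down to
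\[
\int_{-\infty}^{-1/2}e^{2\lambda u}\,du\int_{-1/2}^{1/2}dv\int_{1/2}^{\infty}e^{-2\lambda w}\,dw=\frac{e^{-2\lambda}}{4\lambda^2}.\tag{1.1}
\]
Only textbook facts about $\zeta(s)$ are quoted. We also use GUE3 only for fixed, smooth, compactly supported test functions, whereas [F] applies it to rational functions that vary with $a\log T$.

Section 2 states the hypothesis, and Section 3 discusses earlier work and what we take from it. The proof is in Section 4. Section 5 compares the result with Farmer's computation and says where the argument stops.

\section{The GUE Hypothesis}

Put $L=\log T$ and $\tilde t=Lt/2\pi$, and let
\[
K(x)=\frac{\sin\pi x}{\pi x},\qquad W_n(x)=\det\bigl(K(x_i-x_j)\bigr)_{i,j\le n},\qquad \bar x=\frac{x_1+\dots+x_n}{n}.
\]
A prime on a sum restricts it to distinct indices. As in [F], GUE3 asserts that for $n=2,3$,
\[
\dsum_{0<\gamma_1,\dots,\gamma_n<T}f(\tilde\gamma_1,\dots,\tilde\gamma_n)=\frac{TL}{2\pi}\Bigl(\int_{\R^n}f(x)W_n(x)\delta(\bar x)\,dx+o(1)\Bigr)\tag{2.0}
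\]
whenever $f$ is a symmetric function of the $x_j$ that depends only on their differences and decays rapidly on the hyperplane $\bar x=0$. We need only smooth $f$ with compact support on that hyperplane. Symmetry can be ignored, because symmetrizing $f$ changes neither side.

We restate this as an average over $t$. Write $\av F=T^{-1}\int_0^TF(t)\,dt$. For $1\le n\le3$ and $g\in C_c^\infty(\R^n)$, let
\[
G(t)=\dsum_{0<\gamma_1,\dots,\gamma_n<T}g(\tilde\gamma_1-\tilde t,\dots,\tilde\gamma_n-\tilde t).
\]
Then
\[
\lim_{T\to\infty}\av G=\lim_{T\to\infty}\frac1T\int_\R G(t)\,dt=\int_{\R^n}g(x)W_n(x)\,dx.\tag{2.1}
\]
For the first equality, note that a unit interval contains $O(L)$ of the ordinates in $(0,T)$. Hence $G\ll L^n$, and for large $T$ it vanishes outside $[-1,T+1]$. The second equality is (2.0) for $f(x)=\int_\R g(x_1-y,\dots,x_n-y)\,dy$, since $W_n$ depends only on differences and $\int\delta(\bar x+y)\,dy=1$. For $n=1$ it is just $N(T)\sim TL/2\pi$.

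\section{GUE, ratios, and cumulants}

Farmer, Gonek, Lee and Lester [FGLL] related general shifted moments of $\zeta'/\zeta$ to correlations of zeros and to almost primes, under additional hypotheses. Rodgers [R2] treated similar questions without those hypotheses.

Another route goes through averages of ratios of zeta functions. Farmer [F] noted that Theorem 1 follows by differentiating his conjecture for these averages. Rodgers [R1] deduced a ratios conjecture from RH and GUE, and Chhaibi, Najnudel and Nikeghbali [CNN] derived moments of the logarithmic derivative from ratios in the limiting random matrix model. This route assumes the correlations of every order. Ye's ratios theorem [Y] needs only RH, but its denominator shifts must be $\gg(\log T)^{-1/2+\varepsilon}$, which excludes the range of Theorem 1.

Several of our ingredients are known, and we prove them in the form we need. The identity (4.0), the contour shift in Lemma 2, and the use of the Poisson kernel come from [F], which follows Goldston and Gonek. The expression $\kappa(h)$ below is the standard third cumulant for a determinantal process; see Costin and Lebowitz [CL] and Soshnikov [S]. Its study by Fourier transform appears in [H], [RS, \S4] and [S, \S2], and Fazzari and Gerspach [FG] apply Hejhal's formula to the third moment of $\log\zeta$. Rodgers [R1] remarks that compactly supported and quadratically decaying test functions give equivalent forms of GUE. The step we add is the factorization (4.4), which replaces the explicit evaluations.

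\section{Proof of Theorem 1}

Implied constants may depend on $A$ and $B$. Put
\[
\lambda=aL\in[A,B],\qquad X(t)=\frac1L\,\ldz(\tfrac12+a+it).
\]
Since $X(-t)=\overline{X(t)}$ and $(2\Re X)^3=6\Re(|X|^2X)+2\Re (X^3)$, we have
\[
\frac1T\int_{-T}^T|X|^2X\,dt=\frac13\av{(2\Re X)^3}-\frac23\Re\av{X^3}.\tag{4.0}
\]
To pass to the zeros, define
\[
Z_h(t)=\sum_{0<\gamma<T}h(\tilde\gamma-\tilde t),\qquad p(x)=\frac{2\lambda}{\lambda^2+4\pi^2x^2}.
\]
Here $p$ is the Poisson kernel, with $\hat p(u)=\int p(x)e^{-2\pi ixu}\,dx=e^{-\lambda|u|}$. In particular $\int p=1$.

\begin{lemma}
RH implies that $\av{X^3}=o(1)$ and
\[
\av{(2\Re X)^3}=\av{(Z_p-1)^3}+o\bigl(1+\av{Z_p^3}\bigr).
\]
\end{lemma}

\begin{proof}
For $s=\sigma+it$ with $\frac12<\sigma\le2$ and $t\ge2$, we have the classical estimates [D, Chapters 12 and 15]
\begin{gather*}
\ldz(s)=\sum_{|t-\gamma|<1}\frac1{s-\rho}+O(\log t),\qquad\sum_\gamma\frac1{1+(t-\gamma)^2}\ll\log t,\tag{4.1}\\
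\Re\ldz(s)=\sum_\rho\Re\frac1{s-\rho}-\frac12\log t+O(1).\tag{4.2}
\end{gather*}
By RH and (4.1), $\zeta'/\zeta$ is holomorphic and $O(L^2)$ on the rectangle $\frac12+a\le\sigma\le2$, $2\le t\le T$. Integrate its cube around this rectangle. The horizontal sides give $O(L^6)$. The right side gives $O(1)$, since there the cube is an absolutely convergent Dirichlet series with no constant term. As $X\ll1$ on $[0,2]$, we get $\av{X^3}\ll L^3/T$.

For $s=\frac12+a+it$ we have $\frac2L\Re\frac1{s-\rho}=p(\tilde\gamma-\tilde t)$. Suppose $T/L^4\le t\le T-1$. The ordinates outside $(0,T)$ have $|t-\gamma|\ge1$, so by (4.1) they contribute $O(aL)=O(1)$ to (4.2). Also $\log t\sim L$. Therefore $2\Re X=Z_p-1+o(1)$ uniformly in this range, and the cubes differ by $o(1+Z_p^3)$.

The rest of $[0,T]$ has length $O(T/L^4)$. There $X\ll L$, and $Z_p\ll L$ because $p(\tilde\gamma-\tilde t)\ll(1+(t-\gamma)^2)^{-1}$. So it contributes $O(1/L)$ to each average.
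\end{proof}

\begin{proposition}
Under RH and GUE3, uniformly for $\lambda\in[A,B]$,
\[
\av{Z_p^3}\ll1\qquad\text{and}\qquad\av{(Z_p-1)^3}=\frac{3e^{-2\lambda}}{2\lambda^2}+o(1).
\]
\end{proposition}

Lemma 2 and Proposition 3 show that (4.0) equals $e^{-2\lambda}/(2\lambda^2)+o(1)$. Multiplying by $TL^3$ gives Theorem 1.

We prepare for Proposition 3 with two lemmas about the quantity
\begin{align*}
\kappa(h)={}&\int h(x)^3\,dx-3\iint h(x)^2h(y)K(x-y)^2\,dx\,dy\\
&+2\iiint h(x)h(y)h(z)K(x-y)K(y-z)K(z-x)\,dx\,dy\,dz.
\end{align*}

\begin{lemma}
Under RH and GUE3, if $h\in C_c^\infty(\R)$ and $m=\int h$, then $\av{(Z_h-m)^3}\to\kappa(h)$.
\end{lemma}

\begin{proof}
With $h_j=h(\tilde\gamma_j-\tilde t)$,
\[
Z_h^2=\sum h_1^2+\dsum h_1h_2,\qquad Z_h^3=\sum h_1^3+3\dsum h_1^2h_2+\dsum h_1h_2h_3.\tag{4.3}
\]
With $K_{ij}=K(x_i-x_j)$,
\[
W_1=1,\qquad W_2=1-K_{12}^2,\qquad W_3=1-K_{12}^2-K_{23}^2-K_{31}^2+2K_{12}K_{23}K_{31}.
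\]
Put $V=\int h^2-\iint h(x)h(y)K(x-y)^2\,dx\,dy$. Then (2.1) gives
\[
\av{Z_h}\to m,\qquad\av{Z_h^2}\to m^2+V,\qquad\av{Z_h^3}\to m^3+3mV+\kappa(h).
\]
On expanding $(Z_h-m)^3$, only $\kappa(h)$ survives.
\end{proof}

\begin{lemma}
For every $\lambda>0$ we have $\kappa(p)=3e^{-2\lambda}/(2\lambda^2)$.
\end{lemma}

\begin{proof}
Let $\chi_u=1$ if $|u|\le\frac12$ and $\chi_u=0$ otherwise, so that $K(x)=\int\chi_ue^{2\pi ixu}\,du$. Put
\[
\Phi(u,v,w)=\hat p(u-v)\,\hat p(v-w)\,\hat p(w-u).
\]
By the convolution theorem, $\iint\Phi\,dv\,dw=\int p^3$ and $\int\Phi\,dw=\hat p(u-v)\widehat{p^2}(v-u)$. Replacing each $K$ in $\kappa(p)$ by its Fourier integral therefore gives, term by term,
\[
\kappa(p)=\iiint_{\R^3}(\chi_u-3\chi_u\chi_v+2\chi_u\chi_v\chi_w)\,\Phi\,du\,dv\,dw.
\]
Each term converges absolutely. Since $\Phi$ is symmetric, we may restrict to $u<v<w$, where $\Phi=e^{-2\lambda(w-u)}$, provided we sum the weight over the six permutations. The weight becomes
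\[
2(\chi_u+\chi_v+\chi_w)-6(\chi_u\chi_v+\chi_v\chi_w+\chi_u\chi_w)+12\chi_u\chi_v\chi_w.
\]
Now $\Phi$ depends only on the gaps $v-u$ and $w-v$, and for fixed gaps each of $\chi_u,\chi_v,\chi_w$ has integral $1$ in the remaining variable. So the first term may be replaced by $6\chi_v$. Also $\chi_u\chi_w=\chi_u\chi_v\chi_w$, because $v$ lies between $u$ and $w$. The weight is now
\[
6\,(1-\chi_u)\,\chi_v\,(1-\chi_w).\tag{4.4}
\]
This is $6$ when $u<-\frac12\le v\le\frac12<w$, and is $0$ otherwise. Hence $\kappa(p)$ is six times (1.1).
\end{proof}

\begin{proof}[Proof of Proposition 3]
We have to extend Lemma 4 to $p$, which is not compactly supported. Let $q(x)=(1+|x|)^{-3/2}$, and fix a nonnegative $\phi\in C_c^\infty(\R)$ equal to $1$ on $[0,1]$. Then $q(x)\ll\sum_{k\in\mathbb Z}q(k)\phi(x-k)$ and $\sum q(k)<\infty$. By H\"older's inequality, followed by (4.3) and (2.1),
\[
\av{Z_q^3}\ll\sum_kq(k)\,\frac1T\int_\R Z_\phi\Bigl(t+\frac{2\pi k}L\Bigr)^3dt\ll\frac1T\int_\R Z_\phi(t)^3\,dt\ll1.
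\]
Since $p\ll q$, this proves the first assertion.

By compactness of $[A,B]$, it suffices to prove the second along sequences $T\to\infty$ on which $\lambda$ converges. On such a sequence $p/q$ converges uniformly to a function that vanishes at infinity. Given $0<\varepsilon<1$, we may therefore cut off the limit of $p$ smoothly to get a fixed $h\in C_c^\infty(\R)$ with $|p-h|\le\varepsilon q$ for all large $T$. Then $m=\int h=1+O(\varepsilon)$, and
\[
(Z_p-1)^3-(Z_h-m)^3\ll\varepsilon(1+Z_q^3),\qquad\kappa(p)-\kappa(h)\ll\varepsilon.
\]
The last bound holds because $|K|\le1$ and $q$ is bounded and integrable. Lemma 4 now gives $\av{(Z_p-1)^3}=\kappa(p)+O(\varepsilon)+o(1)$. Since $\varepsilon$ is arbitrary, Lemma 5 finishes the proof.
\end{proof}

\section{Limitations of the method}

The proof never needs the value of $V$, but that value provides a check. For $h=p$, the first step of Lemma 5 gives
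\[
V=\iint\chi_u(1-\chi_v)e^{-2\lambda|u-v|}\,du\,dv=\frac{1-e^{-2\lambda}}{2\lambda^2},
\]
in agreement with (1.0). The uncentered third moment is then
\[
1+3V+\kappa(p)=1+\frac3{2\lambda^2}.
\]
After rescaling, this is the value found by computer in [F, Proposition 3].

We obtain no rate of convergence, since (2.0) supplies none. Two steps are also special to moments of order at most three. The expansion of $(2\Re X)^4$ contains both $|X|^4$ and $\Re(X^3\overline X)$, so the analogue of (4.0) does not isolate the fourth absolute moment; this obstacle is discussed in [F]. In addition, the cyclic product that replaces $\Phi$ is not symmetric in four frequencies, so ordering them no longer leaves a single exponential.

\section{References}
{\setlength{\parindent}{0pt}

[CNN] \textsl{R.~Chhaibi, J.~Najnudel} and \textsl{A.~Nikeghbali}, The circular unitary ensemble and the Riemann zeta function: the microscopic landscape and a new approach to ratios, Invent. Math. \textbf{207} (2017), 23--113.

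[CL] \textsl{O.~Costin} and \textsl{J.L.~Lebowitz}, Gaussian fluctuation in random matrices, Phys. Rev. Lett. \textbf{75} (1995), 69--72.

[D] \textsl{H.~Davenport}, Multiplicative Number Theory, Third Ed., Springer 2000.

[F] \textsl{D.W.~Farmer}, Mean values of $\zeta'/\zeta$ and the Gaussian unitary ensemble hypothesis, Internat. Math. Res. Notices (1995), 71--82; arXiv:math/9412220.

[FGLL] \textsl{D.W.~Farmer, S.M.~Gonek, Y.~Lee} and \textsl{S.J.~Lester}, Mean values of $\zeta'/\zeta(s)$, correlations of zeros and the distribution of almost primes, Q. J. Math. \textbf{64} (2013), 1057--1089.

[FG] \textsl{A.~Fazzari} and \textsl{M.~Gerspach}, The third moment of the logarithm of zeta and a twisted pair correlation conjecture, arXiv:2412.20099.

[GGM] \textsl{D.A.~Goldston, S.M.~Gonek} and \textsl{H.L.~Montgomery}, Mean values of the logarithmic derivative of the Riemann zeta-function with applications to primes in short intervals, J. Reine Angew. Math. \textbf{537} (2001), 105--126.

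[H] \textsl{D.A.~Hejhal}, On the triple correlation of zeros of the zeta function, Internat. Math. Res. Notices (1994), 293--302.

[M] \textsl{H.L.~Montgomery}, The pair correlation of zeros of the zeta function, Proc. Sympos. Pure Math. \textbf{24} (1973), 181--193.

[R1] \textsl{B.~Rodgers}, Tail bounds for counts of zeros and eigenvalues, and an application to ratios, Comment. Math. Helv. \textbf{92} (2017), 311--347; arXiv:1502.05658.

[R2] \textsl{B.~Rodgers}, Arithmetic consequences of the GUE conjecture for zeta zeros, Michigan Math. J. \textbf{74} (2024), 899--976.

[RS] \textsl{Z.~Rudnick} and \textsl{P.~Sarnak}, Zeros of principal $L$-functions and random matrix theory, Duke Math. J. \textbf{81} (1996), 269--322.

[S] \textsl{A.~Soshnikov}, The central limit theorem for local linear statistics in classical compact groups and related combinatorial identities, Ann. Probab. \textbf{28} (2000), 1353--1370; arXiv:math/9908063.

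[Y] \textsl{T.~Ye}, The ratios conjecture for the Riemann zeta function, arXiv:2612.38276.

}

\end{document}
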